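\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title[Entropy and additive complements of $r$-th powers]
{Entropy inequalities and additive complements of $r$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complement, squares, $r$-th powers, entropy, sum-difference inequalities}
\subjclass[2020]{11B13, 11B34, 11B75}

\begin{abstract}
Suppose that every large integer is the sum of an $r$-th power and an element of a set $\mathcal{W}\subset\N$, and let $f_r(n)$ count such representations of $n$. Ding, Krause, S\'andor, Sun and Zhang proved that $\sum_{n\le N}f_r(n)-N\gg_r N^{1-1/r}$, and they obtained the exponent $3/4-o(1)$ for $r=2$. We gain a power of $N$ for every $r\ge2$. For the squares we prove
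$$
\sum_{n\le N}f_2(n)-N\gg N^{19/24},
$$
by means of a sum-difference inequality of Katz--Tao type whose slopes are rational squares. For $r\ge3$ we prove
$$
\sum_{n\le N}f_r(n)-N\ge N^{1-\frac1r+\frac{r-1}{r^2(2r-3)}-o(1)}.
$$
A slightly smaller gain holds when the $r$-th powers are replaced by any set with counting function asymptotic to $cx^{1/r}$.
\end{abstract}
\maketitle

\section{Introduction}
Write $\N=\{1,2,3,\ldots\}$, and put $\mathcal{A}(x)=|\mathcal{A}\cap[1,x]|$ for $\mathcal{A}\subset\N$. For two sets $\mathscr{S},\mathcal{W}\subset\N$ let
$$
f_{\mathscr{S},\mathcal{W}}(n)=\#\big\{(w,s)\in\mathcal{W}\times\mathscr{S}: n=w+s\big\}.
$$
We call $\mathcal{W}$ an {\it additive complement} of $\mathscr{S}$ if $f_{\mathscr{S},\mathcal{W}}(n)\ge1$ for all large $n$. When $\mathscr{S}$ is the set $\mathcal{S}_r=\{1^r,2^r,3^r,\ldots\}$, we write $f_r$ for $f_{\mathscr{S},\mathcal{W}}$.

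Erd\H os \cite{Erdos} asked how thin an additive complement of the squares can be, and Moser \cite{Moser} gave the first nontrivial bound. Cilleruelo \cite{Cilleruelo}, Habsieger \cite{Habsieger}, and Balasubramanian and Ramana \cite{BR} showed that every such complement satisfies
$$
\liminf_{N\to\infty}\mathcal{W}(N)/\sqrt N\ge\frac4\pi .
$$
The constant $4/\pi$ corresponds to one representation per integer on average. This leads to the study of the excess $\sum_{n\le N}f_r(n)-N$, for which Cilleruelo \cite{Cilleruelo} conjectured a lower bound linear in $N$. For the squares, the following questions were raised by Ruzsa \cite{Ruzsa} and by Green (see \cite{CF}).

\begin{problem}[Ruzsa]\label{pro:1}
Can an additive complement of the squares satisfy $\sum_{n\le N}f_2(n)\sim N$?
\end{problem}

\begin{problem}[Green]\label{pro:2}
Can an additive complement $\{w_1<w_2<\cdots\}$ of the squares satisfy $w_n\sim\pi^2n^2/16$?
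\end{problem}

Chen and Fang \cite{CF} proved that the excess for the squares is $\gg N^{1/4}\log N$. Ding, Sun, Wang and Xia \cite{DSWX} raised this to $\gg N^{1/2}$. The strongest lower bounds that we know of are due to Ding, Krause, S\'andor, Sun and Zhang \cite{DKSSZ}, who also showed that the two problems are equivalent. They proved that
\begin{equation}\label{eq:old1}
\sum_{n\le N}f_{\mathscr{S},\mathcal{W}}(n)-N\gg N^{1-\frac1r}
\end{equation}
whenever $\mathscr{S}(x)\sim cx^{1/r}$ and $\mathcal{W}$ is an additive complement of $\mathscr{S}$. For the squares they obtained
\begin{equation}\label{eq:old2}
\sum_{n\le N}f_2(n)-N\gg\frac{N^{3/4}}{\sqrt{T(N)}},
\end{equation}
where $T(N)=N^{o(1)}$ is the largest number of divisors of an integer in $[1,N]$.

Our first theorem improves the exponent in \eqref{eq:old1} under the same hypotheses.

\begin{theorem}\label{thm:1}
Let $r\ge2$ be an integer, let $c>0$, and let $\mathscr{S}\subset\N$ satisfy $\mathscr{S}(x)\sim cx^{1/r}$. If $\mathcal{W}$ is an additive complement of $\mathscr{S}$, then for all large $N$,
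$$
\sum_{n\le N}f_{\mathscr{S},\mathcal{W}}(n)-N\gg_{r,c}N^{1-\frac1r+\frac1{r(2r-1)}}.
$$
\end{theorem}

For the $r$-th powers themselves, the same method extends \eqref{eq:old2} to every $r$.

\begin{theorem}\label{thm:2}
Let $r\ge2$, and let $\mathcal{W}$ be an additive complement of $\mathcal{S}_r$. Then for all large $N$,
$$
\sum_{n\le N}f_r(n)-N\gg_r N^{1-\frac1r}\left(\frac{N^{1-1/r}}{T(N)}\right)^{\frac1{r(2r-3)}}.
$$
\end{theorem}

For the cubes this replaces the exponent $2/3$ by $20/27-o(1)$. For $r=2$ it is exactly \eqref{eq:old2}.

The exponent $3/4$ is a natural limit for the argument of \cite{DKSSZ}. That argument combines a lower bound of order $N$ for the second moment of the degrees in a bipartite graph with an upper bound for the codegrees. The incidence graph of a projective plane of order about $N^{1/4}$ satisfies both bounds and has only about $N^{3/4}$ edges. Our main theorem passes this limit.

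\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that every additive complement $\mathcal{W}$ of the squares satisfies
$$
\sum_{n\le N}f_2(n)-N\ge c_0N^{19/24}
$$
for all large $N$.
\end{theorem}

In connection with Problem \ref{pro:2}, Ding \cite{Ding} proved that $\pi^2n^2/16-w_n\gg n$ for infinitely many $n$. Theorem \ref{thm:main} gives the following bound, where \eqref{eq:old2} would give the exponent $3/2-o(1)$.

\begin{corollary}\label{cor:1}
If $\{w_1<w_2<\cdots\}$ is an additive complement of the squares, then
$$
\limsup_{n\to\infty}\frac{\frac{\pi^2}{16}n^2-w_n}{n^{19/12}}\ge\frac{c_0}3 .
$$
\end{corollary}

All three proofs begin with the cross representations of \cite{DKSSZ}: a coincidence $w-s=w'-s'$ gives two representations $w+s'=w'+s$ of one integer. For Theorems \ref{thm:1} and \ref{thm:2} we take several pairs with a common difference at once and compare their entropies.

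For Theorem \ref{thm:main} we also factor $w'-w$, as was done in \cite{CF,DSWX}. If $w'-w=4ab$, then
\begin{equation}\label{eq:identity}
w+\Big(\frac b\lambda+\lambda a\Big)^2=w'+\Big(\frac b\lambda-\lambda a\Big)^2
\end{equation}
for every $\lambda\ne0$. The new point is to use several values of $\lambda$ together. A small excess then forces a certain set of points $(a,b)$ to have several small projections $b+\lambda^2a$, although another projection is injective on it. Such configurations are restricted by the sum-difference inequalities that Bourgain \cite{Bourgain} and Katz and Tao \cite{KT1,KT2} developed for the Kakeya problem.

Our bounds remain below linear order, so they do not settle Problems \ref{pro:1} and \ref{pro:2}. We return to this in Section \ref{sec:final}.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}
Throughout, $N$ is large in terms of the sets involved. In this section the implied constants depend only on $r$ and $c$. Let $\mathscr{S}$ and $\mathcal{W}$ be as in Theorem \ref{thm:1}, write $f=f_{\mathscr{S},\mathcal{W}}$, and put
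$$
E(N)=\sum_{n\le N}f(n)-N,\qquad
\mathcal{F}=\big\{(w,s)\in\mathcal{W}\times\mathscr{S}: w+s\le N,\ f(w+s)\ge2\big\}.
$$
Let $n_0$ be the number of $n\in\N$ with $f(n)=0$. Since $u\le2(u-1)$ for $u\ge2$, we have
\begin{equation}\label{eq:F}
|\mathcal{F}|=\sum_{\substack{n\le N\\ f(n)\ge2}}f(n)\le 2E(N)+2n_0 .
\end{equation}
It therefore suffices to bound $|\mathcal{F}|$ from below. Also $\mathcal{W}(x)\mathscr{S}(x)\ge\lfloor x\rfloor-n_0$, so for large $x$,
\begin{equation}\label{eq:Wlower}
\mathcal{W}(x)\ge\frac{1}{2c}\,x^{1-1/r}.
\end{equation}

The first lemma is the block argument from the proof of \cite[Theorem 1]{DKSSZ}, adapted to produce $L$ pairs with a common difference.

\begin{lemma}\label{lem:tuples}
Let $r,L\ge2$ be integers and let $c_1,c_2>0$. There is a constant $K=K(r,L,c_1,c_2)$ with the following property. Suppose that $\mathcal{U},\mathcal{W}\subset\N$ satisfy $\mathcal{U}(x)\sim c_1x^{1/r}$ and $\mathcal{W}(x)\ge c_2x^{1-1/r}$ for large $x$. Then for all large $X$ there is a set $\Omega$ of at least $X/K$ tuples
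$$
\big((w_1,s_1),\ldots,(w_L,s_L)\big),\qquad w_i\in\mathcal{W}\cap[1,X],\quad s_i\in\mathcal{U}\cap[1,X],
$$
such that
$$
s_1<\cdots<s_L,\qquad w_1-s_1=\cdots=w_L-s_L,
$$
and no pair $(w,s)$ occurs in two different tuples.
\end{lemma}

\begin{proof}
Let $K$ be a large integer. Put $\gamma=1-1/r$, $Y=X/K$ and $I_k=((k-1)Y,kY]$ for $1\le k\le K$. Since $k^{1/r}-(k-1)^{1/r}\ge k^{-\gamma}/r$, for large $X$ we have
$$
|\mathcal{U}\cap I_k|\ge\frac{c_1}{2r}Y^{1/r}k^{-\gamma}\qquad(1\le k\le K).
$$
Partial summation and the inequality $(1-u)^\gamma\le1-\gamma u$ for $0\le u\le1$ give
\begin{align*}
\sum_{k\le K}k^{-\gamma}|\mathcal{W}\cap I_k|
&\ge\sum_{k<K}\big(k^{-\gamma}-(k+1)^{-\gamma}\big)\mathcal{W}(kY)\\
&\ge c_2Y^\gamma\sum_{k<K}\left(1-\Big(1-\frac1{k+1}\Big)^\gamma\right)
\ge c_2\gamma Y^\gamma\sum_{k=2}^K\frac1k .
\end{align*}
Hence the number of pairs $(w,s)\in\mathcal{W}\times\mathcal{U}$ with both entries in the same $I_k$ is at least
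$$
\frac{c_1c_2\gamma}{2r}\,Y\sum_{k=2}^K\frac1k .
$$
Fix $K$ so that this is at least $4LY$.

For these pairs, $w-s$ takes at most $2Y+1\le3Y$ values. Divide the pairs with a given difference into disjoint groups of size $L$, discarding fewer than $L$ of them. At least $(4LY-3LY)/L=Y$ groups result. Within a group the values of $s$ are distinct, and we list them in increasing order.
\end{proof}

We write $\HH$ for Shannon entropy. All random variables take finitely many values. We use only the chain rule, subadditivity, the fact that conditioning does not increase entropy, and the bound $\HH(Z)\le\log m$ for a variable with $m$ values, with equality in the uniform case; see \cite[Chapter 2]{CT}.

Theorems \ref{thm:1} and \ref{thm:2} are trivial if $E(N)>N$, so for the rest of this section we assume $E(N)\le N$. In view of \eqref{eq:Wlower}, we may apply Lemma \ref{lem:tuples} with
$$
\mathcal{U}=\mathscr{S},\qquad L=2r,\qquad X=N/2 .
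$$
Let $\omega$ be a uniformly random element of $\Omega$. Its entries $w_i,s_i$ are now random variables, and each pair $(w_i,s_i)$ determines $\omega$. For $i\ne j$, the equality $w_i+s_j=w_j+s_i$ gives two different representations of an integer not exceeding $N$. Thus
\begin{equation}\label{eq:cross}
(w_i,s_j)\in\mathcal{F}\qquad(i\ne j).
\end{equation}
In particular $\mathcal{F}$ is nonempty, and we may define $\Lambda$ by
\begin{equation}\label{eq:Lambda}
|\mathcal{F}|=N^{1-1/r}e^{\Lambda}.
\end{equation}

\begin{lemma}\label{lem:entropy}
We have $\HH(\omega)=\log N+O(1)$. Moreover,
\begin{equation}\label{eq:one}
\HH(\omega\mid w_i,s_1,\ldots,s_k)\ge\frac1r\log N-k\Lambda-O(1)\qquad(0\le k<i\le 2r),
\end{equation}
and
\begin{equation}\label{eq:many}
\HH(s_1,\ldots,s_k)\ge\frac kr\log N-\binom k2\Lambda-O(1)\qquad(1\le k\le 2r).
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
N\ll|\Omega|\le\mathcal{W}(X)\mathscr{S}(X)\le\sum_{n\le N}f(n)\le2N .
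$$
This proves the first assertion and shows that $\mathcal{W}(X)\ll N^{1-1/r}$. Consequently
$$
\HH(w_i)\le\Big(1-\frac1r\Big)\log N+O(1),\qquad \HH(s_i)\le\frac1r\log N+O(1).
$$
On the other hand $\HH(\omega)\le\HH(w_i)+\HH(s_i)$, so in fact
$$
\HH(w_i)=\Big(1-\frac1r\Big)\log N+O(1).
$$
By \eqref{eq:cross}, for $j\ne i$ we get
$$
\HH(s_j\mid w_i)\le\log|\mathcal{F}|-\HH(w_i)=\Lambda+O(1).
$$
Now \eqref{eq:one} follows from
$$
\HH(\omega\mid w_i,s_1,\ldots,s_k)\ge\HH(\omega)-\HH(w_i)-\sum_{j\le k}\HH(s_j\mid w_i).
$$
Finally, since $(w_i,s_i)$ determines $\omega$,
$$
\HH(s_i\mid s_1,\ldots,s_{i-1})\ge\HH(s_i\mid w_i,s_1,\ldots,s_{i-1})=\HH(\omega\mid w_i,s_1,\ldots,s_{i-1}).
$$
Summing over $i\le k$ and using \eqref{eq:one}, we obtain \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $k=2r$ in \eqref{eq:many}. The left side is at most $\HH(\omega)$, so
$$
\log N\ge2\log N-r(2r-1)\Lambda-O(1).
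$$
Thus $e^\Lambda\gg N^{1/(r(2r-1))}$, and the theorem follows from \eqref{eq:F} and \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $\mathscr{S}=\mathcal{S}_r$. Put
$$
k=2r-3,\qquad Z=(s_1,\ldots,s_k),\qquad w=w_{k+1},\qquad w'=w_{k+2}.
$$
Write $s_{k+1}=y^r$ and $s_{k+2}=(y+a)^r$, so that
$$
w'-w=(y+a)^r-y^r\in[1,N].
$$
The positive integer $a$ divides $w'-w$, and for fixed $a$ the expression $(y+a)^r-y^r$ is strictly increasing in $y$. So $w$ and $w'$ leave at most $T(N)$ possibilities for $y$, and hence for $\omega$. Therefore
$$
\HH(\omega\mid w,w',Z)\le\log T(N).
$$
Since $w$ and $w'$ are functions of $\omega$, the inequality $\HH(w,w'\mid Z)\le\HH(w\mid Z)+\HH(w'\mid Z)$ can be rewritten as
$$
\HH(\omega\mid Z)\ge\HH(\omega\mid w,Z)+\HH(\omega\mid w',Z)-\HH(\omega\mid w,w',Z).
$$
By \eqref{eq:one}, this gives
$$
\HH(\omega\mid Z)\ge\frac2r\log N-2k\Lambda-\log T(N)-O(1).
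$$
We add \eqref{eq:many} and note that $\binom k2+2k=r(2r-3)$. The result is
$$
\log N\ge\frac{2r-1}r\log N-r(2r-3)\Lambda-\log T(N)-O(1).
$$
Hence $e^{r(2r-3)\Lambda}\gg N^{1-1/r}/T(N)$, and we conclude by \eqref{eq:F} and \eqref{eq:Lambda}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:1}}
For a {\it slope} $t\in\Q$, define $\pi_t:\Q^2\to\Q$ by
$$
\pi_t(a,b)=b+ta .
$$
A point is determined by its images under any two of these maps. Let $R\subset\Q$ be finite, let $\xi\in\Q\setminus R$, and let $\beta\ge1$. We say that $\mathrm{SD}(R,\xi,\beta)$ holds if
$$
|G|\le\max_{t\in R}|\pi_t(G)|^{\beta}
$$
for every finite set $G\subset\Q^2$ on which $\pi_\xi$ is injective.

The proof of Theorem \ref{thm:main} has two parts. We first show that such an inequality bounds the excess, provided that $R$ consists of squares and $\xi$ is negative. We then prove an inequality of this special kind with $\beta=12/7$.

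\begin{lemma}\label{lem:transfer}
Let $R$ be a finite set of squares of positive rationals, let $\xi<0$ be rational, and suppose that $\mathrm{SD}(R,\xi,\beta)$ holds. Then for every additive complement $\mathcal{W}$ of the squares and all large $N$,
$$
\sum_{n\le N}f_2(n)-N\gg_{R,\xi}N^{\frac12+\frac1{2\beta}} .
$$
\end{lemma}

\begin{proof}
Write $\xi=-p/q$ with $p,q\in\N$. Choose $D\in\N$ so that $D\lambda$ and $D/\lambda$ are integers whenever $\lambda^2\in R$, and put $C=4pqD^2$. Let $\eta\in(0,1)$ be a constant depending only on $R$ and $\xi$, to be fixed below. By \eqref{eq:Wlower}, we may apply Lemma \ref{lem:tuples} with $r=2$, $c_2=1/2$ and
$$
\mathcal{U}=\{Cy^2:y\in\N\},\qquad L=|R|+2,\qquad X=\eta N .
$$

We begin by attaching a point of $\Q^2$ to each tuple in $\Omega$. Write $s_i=Cy_i^2$, so that $1\le y_1<\cdots<y_L\le\sqrt X$. For $2\le j\le L$, put
$$
a_j=qD(y_j-y_1),\qquad b_j=pD(y_j+y_1).
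$$
These are positive multiples of $D$, and
\begin{equation}\label{eq:ab}
w_j-w_1=C(y_j^2-y_1^2)=4a_jb_j,\qquad \pi_\xi(a_j,b_j)=2pDy_1 .
\end{equation}
The $|R|+1$ ratios $b_j/a_j$ are strictly decreasing in $j$, so we can choose $j$ with $b_j/a_j\notin R$. We attach the point $(a_j,b_j)$ to the tuple.

For $w\in\mathcal{W}$, let $G_w$ be the set of points attached to the tuples with $w_1=w$. Two different tuples with the same $w_1$ have different values of $y_1$. By \eqref{eq:ab}, their points have different images under $\pi_\xi$. Hence $\pi_\xi$ is injective on $G_w$, and
\begin{equation}\label{eq:Gw}
|G_w|\le\sqrt N,\qquad \sum_{w}|G_w|=|\Omega|\gg_{R,\xi} N .
\end{equation}

Next we bound the other projections of $G_w$. Let $(a,b)\in G_w$, and let $t=\lambda^2\in R$ with $\lambda>0$. Put
$$
m=\frac b\lambda+\lambda a,\qquad m'=\Big|\frac b\lambda-\lambda a\Big| .
$$
Both numbers are integers by the choice of $D$. Clearly $m>0$, and $m'>0$ because $b/a\ne\lambda^2$. By \eqref{eq:ab}, the number $w'=w+4ab$ is an element of $\mathcal{W}$ different from $w$. Thus \eqref{eq:identity} gives two different representations
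$$
w+m^2=w'+m'^2 .
$$
Moreover, $w\le X$ and $m\le C_1\sqrt X$, where $C_1$ depends only on $R$ and $\xi$. We fix $\eta=1/(1+C_1^2)$, so that $w+m^2\le N$. Then $(w,m^2)$ belongs to the set $\mathcal{F}$ of Section 2.

Let $F_w$ be the number of pairs in $\mathcal{F}$ with first entry $w$. Since $\pi_t(a,b)=\lambda m$, we have shown that $|\pi_t(G_w)|\le F_w$ for all $t\in R$. By the hypothesis and \eqref{eq:Gw},
$$
F_w\ge|G_w|^{1/\beta}\ge|G_w|\,N^{-\frac12\left(1-\frac1\beta\right)} .
$$
Summing over $w$ gives $|\mathcal{F}|\gg_{R,\xi}N^{1/2+1/(2\beta)}$, and the lemma follows from \eqref{eq:F}.
\end{proof}

The next two lemmas are entropy versions of arguments of Katz and Tao \cite[Section 3]{KT2}: their basic iteration step, and their inequality with exponent $7/4$, first obtained in \cite{KT1}. For the entropy formulation of such problems, see \cite{GR,Tao}. We give full proofs because we must know exactly which slopes occur.

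In both lemmas, $G\subset\Q^2$ is a finite set on which $\pi_\xi$ is injective, $g$ is a random element of $G$ with an arbitrary distribution, and
$$
H_t=\HH\big(\pi_t(g)\big).
$$
By a M\"obius map we mean an invertible fractional linear map with rational coefficients.

\begin{lemma}\label{lem:step}
Let $\sigma$ be a M\"obius map which fixes a slope $t_0\ne\xi$ and satisfies $\sigma(\xi)\ne\infty$. Then there is a random variable $\nu$, jointly distributed with $g$, such that
\begin{equation}\label{eq:step1}
\HH(g\mid\nu)\le H_{\sigma(\xi)},
\end{equation}
and such that for every slope $t\ne t_0$ with $\sigma(t)\ne\infty$,
\begin{equation}\label{eq:step2}
\HH\big(\pi_t(g)\mid\nu\big)\le\HH(g\mid\nu)-2\HH(g)+H_{t_0}+H_t+H_{\sigma(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $g=(a,b)$ and $z=\pi_{t_0}(g)$. Let $g'=(a',b')$ be a conditionally independent copy of $g$ given $z$. Then $g'$ has the same distribution as $g$, we have $\pi_{t_0}(g')=z$, and
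$$
\HH(g,g')=2\HH(g)-H_{t_0}.
$$
Since $\sigma$ fixes $t_0$, it is affine in the coordinate $1/(t-t_0)$. That is, there are rationals $u\ne0$ and $v$ with
$$
\frac1{\sigma(t)-t_0}=\frac u{t-t_0}+v .
$$
Put $\nu=a'-ua+vz$. We have $\pi_t(g)=z+(t-t_0)a$, and similarly for $g'$. So for every $t$ as in the statement,
\begin{equation}\label{eq:nu}
\nu=\frac{\pi_{\sigma(t)}(g')}{\sigma(t)-t_0}-u\,\frac{\pi_t(g)}{t-t_0}.
\end{equation}
Thus any two of $\nu$, $\pi_t(g)$ and $\pi_{\sigma(t)}(g')$ determine the third.

Taking $t=\xi$, we see that $\nu$ and $\pi_{\sigma(\xi)}(g')$ determine $\pi_\xi(g)$, and hence $g$. This proves \eqref{eq:step1}.

Next, $g$ and $\nu$ determine both $\pi_{t_0}(g')$ and $\pi_{\sigma(t)}(g')$. As $\sigma(t)\ne t_0$, they determine $g'$. Therefore
$$
\HH(g,\nu)=\HH(g,g')=2\HH(g)-H_{t_0}.
$$
By \eqref{eq:nu} we also have $\HH(\pi_t(g),\nu)\le H_t+H_{\sigma(t)}$. Subtracting the preceding equality from this inequality gives \eqref{eq:step2}.
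\end{proof}

\begin{lemma}\label{lem:74}
Let $t_1,t_2,t_3,t_4,\xi$ be distinct slopes. Suppose that some M\"obius map fixes $t_1$, interchanges $t_2$ and $t_3$, and sends $\xi$ to $t_4$. Then
$$
4\HH(g)\le2H_{t_1}+2H_{t_2}+2H_{t_3}+H_{t_4}.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:step} to this map, with $t_0=t_1$. Since $\pi_{t_2}(g)$ and $\pi_{t_3}(g)$ determine $g$, inequality \eqref{eq:step2} yields
\begin{align*}
\HH(g\mid\nu)&\le\HH\big(\pi_{t_2}(g)\mid\nu\big)+\HH\big(\pi_{t_3}(g)\mid\nu\big)\\
&\le2\HH(g\mid\nu)-4\HH(g)+2H_{t_1}+2H_{t_2}+2H_{t_3}.
\end{align*}
It remains to use $\HH(g\mid\nu)\le H_{t_4}$, which is \eqref{eq:step1}.
\end{proof}

When the slopes are unrestricted, these two steps combine to give the exponent $12/7$, as in \cite{KT2}. We need ten suitably related slopes that are all squares. They come from the rational points
$$
(13,7),\quad(20,4),\quad(22,2),\quad(8,8),\quad(248/11,\ 8/11)
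$$
on the conic $x^2+7y^2=512$.

\begin{lemma}\label{lem:127}
Let $\xi=-2876/169$, and let $R$ consist of the squares of the numbers
$$
1,\quad\frac{20}{13},\quad\frac{22}{13},\quad\frac8{13},\quad\frac{248}{143},\quad
\frac47,\quad\frac27,\quad\frac87,\quad\frac8{77},\quad\frac{22}7 .
$$
Then $\mathrm{SD}(R,\xi,12/7)$ holds.
\end{lemma}

\begin{proof}
The map
$$
\sigma(t)=\frac{512-169t}{343}
$$
fixes $t_0=1$. The following table defines $t_1,\ldots,t_4$ and lists the values of $\sigma$ that we need.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & t_1 & t_2 & t_3 & t_4 & \xi\\ \hline
t & (20/13)^2 & (22/13)^2 & (8/13)^2 & (248/143)^2 & -2876/169\\
\sigma(t) & (4/7)^2 & (2/7)^2 & (8/7)^2 & (8/77)^2 & (22/7)^2
\end{array}
$$
Thus $t_0$, $\sigma(\xi)$, and all the $t_i$ and $\sigma(t_i)$ lie in $R$. The last row shows that
$$
\sigma(t_1)^2=\sigma(t_2)\sigma(t_3)=\sigma(t_4)\sigma(\xi)=(4/7)^4 .
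$$
Hence the M\"obius map
$$
t\longmapsto\sigma^{-1}\left(\frac{(4/7)^4}{\sigma(t)}\right)
$$
fixes $t_1$, interchanges $t_2$ and $t_3$, and sends $\xi$ to $t_4$. So Lemma \ref{lem:74} applies to these five slopes.

Let $G\subset\Q^2$ be a nonempty finite set on which $\pi_\xi$ is injective. Let $g$ be uniform on $G$, and put $\ell=\max_{t\in R}\log|\pi_t(G)|$. Lemma \ref{lem:step}, applied to $\sigma$ and $t_0=1$, gives a random variable $\nu$ with $\HH(g\mid\nu)\le\ell$ and
\begin{equation}\label{eq:four}
\HH\big(\pi_{t_i}(g)\mid\nu\big)\le\HH(g\mid\nu)-2\HH(g)+3\ell\qquad(1\le i\le4).
\end{equation}
Conditioned on any value of $\nu$, the variable $g$ still takes its values in $G$. We apply Lemma \ref{lem:74} to each of these conditional distributions, average over $\nu$, and use \eqref{eq:four}. This gives
\begin{align*}
4\HH(g\mid\nu)&\le2\sum_{i=1}^3\HH\big(\pi_{t_i}(g)\mid\nu\big)+\HH\big(\pi_{t_4}(g)\mid\nu\big)\\
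&\le7\HH(g\mid\nu)-14\HH(g)+21\ell .
\end{align*}
Therefore
$$
14\log|G|=14\HH(g)\le3\HH(g\mid\nu)+21\ell\le24\ell,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:transfer} with $R$ and $\xi$ from Lemma \ref{lem:127} and with $\beta=12/7$. The resulting exponent is $1/2+7/24=19/24$. The implied constant is absolute, since $R$ and $\xi$ are fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $\mathcal{W}=\{w_1<w_2<\cdots\}$. If the claim fails, then there is $\varepsilon\in(0,c_0/3)$ such that
$$
w_n\ge\frac{\pi^2}{16}n^2-\varepsilon n^{19/12}
$$
for all large $n$. Let $x$ be large and take $n=\mathcal{W}(x)$, so that $w_n\le x$. Using $\sqrt{1-u}\ge1-u$ for $0\le u\le1$, we get
$$
n\le\frac4\pi\sqrt x+\frac{16}{\pi^2}\,\varepsilon n^{7/12}.
$$
In particular $n\le2\sqrt x$. Since $2^{7/12}\cdot16/\pi^2<3$, it follows that
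$$
\mathcal{W}(x)\le\frac4\pi\sqrt x+3\varepsilon x^{7/24}+O_{\mathcal{W}}(1)\qquad(x\ge0).
$$
Consequently,
\begin{align*}
\sum_{n\le N}f_2(n)=\sum_{1\le m\le\sqrt N}\mathcal{W}(N-m^2)
&\le\frac4\pi\int_0^{\sqrt N}\sqrt{N-y^2}\,dy+3\varepsilon N^{19/24}+O_{\mathcal{W}}(\sqrt N)\\
&=N+3\varepsilon N^{19/24}+O_{\mathcal{W}}(\sqrt N).
\end{align*}
This contradicts Theorem \ref{thm:main}.
\end{proof}

\section{Final remarks}\label{sec:final}
The lower bound for $|\mathcal{F}|$ in Lemma \ref{lem:transfer} uses the covering property of $\mathcal{W}$ only through \eqref{eq:Wlower}. The same proof therefore applies to any set $\mathcal{W}\subset\N$ with $\mathcal{W}(x)\ge\delta\sqrt x$ for large $x$, where $\delta>0$ is arbitrary. For such a set it gives
$$
\sum_{n\le N}\max\big(f_2(n)-1,\,0\big)\gg_\delta N^{19/24}.
$$

The statement one would most like to have is
$$
\sum_{n\le N}f_2(n)-N\gg N
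$$
for every additive complement of the squares. It would answer Problems \ref{pro:1} and \ref{pro:2} in the negative. We have been unable to prove or disprove it.

Lemma \ref{lem:transfer} offers a route to the weaker bound $N^{1-\varepsilon}$. It would suffice to prove, for every $\beta>1$, an inequality $\mathrm{SD}(R,\xi,\beta)$ in which $R$ consists of positive rational squares and $\xi<0$. That statement implies the arithmetic Kakeya conjecture of Katz and Tao (see \cite{GR,Tao}), which asks for the same inequalities with no restriction on the slopes. For unrestricted slopes, Katz and Tao \cite{KT2} obtained every $\beta>1.67513\ldots$. We do not know whether their further iterations can be carried out with square slopes. If they can, then the exponent $19/24=0.7916\ldots$ in Theorem \ref{thm:main} may be replaced by $0.798$.

\end{document}
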